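\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Schr\"odinger maximal estimates on standard tori]{A short proof of the sharp lower bound for Schr\"odinger maximal estimates on standard tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cen--Gao--Zhang and Gottlieb Fenves--Tan that almost everywhere convergence of the Schr\"odinger evolution fails in $H^s(\T^d)$ when $d\ge2$ and $s<d/(d+2)$. One explicit construction, built from powers of $2+i$, gives in all these dimensions a normalized datum with frequencies at most $N$ whose maximal function is at least $c_dN^{d/(d+2)}$ at every point. The time attached to a point is chosen digit by digit. This replaces the subgroup counting and the algebraic number theory of the earlier proofs. Since the bound holds everywhere, a datum that diverges almost everywhere is obtained by direct summation.
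\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivations}
Let $\T^d\coloneqq(\R/2\pi\Z)^d$. The free Schr\"odinger equation $i\partial_tu+\Delta u=0$ with datum $f\in L^2(\T^d)$ is solved by
\[
 e^{it\Delta}f(x)=\sum_{n\in\Z^d}\widehat f(n)e^{i(n\cdot x-t|n|^2)}.
\]
Carleson's problem is to find the exponents $s$ for which $e^{it\Delta}f\to f$ almost everywhere as $t\to0^+$ whenever $f\in H^s$.

On $\R^d$ the critical exponent is $d/[2(d+1)]$. This is due to Carleson \cite{Carl} and Dahlberg--Kenig \cite{DK} for $d=1$, and to Bourgain \cite{B16}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} for $d\ge2$. On $\T^d$, convergence for $s>d/(d+2)$ was proved by Moyua--Vega \cite{MV}, Wang--Zhang \cite{WZ} and Compaan--Luc\`a--Staffilani \cite{CLS}. The periodic counterexamples of \cite{CLS,EL} cover $s<d/[2(d+1)]$, and the Euclidean exponent was conjectured to be the correct one on the torus too \cite{EL,MYZ}.

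Two independent papers of September 2026 showed that the threshold is in fact $d/(d+2)$ for $d\ge2$. Both place the frequencies in a coset of a lattice on which $|n|^2$ vanishes modulo an integer $q$. At times in $(2\pi/q)\Z$, the modulus of the solution is then a translate of its initial profile. The difficulty is to choose the coset so that the translated peaks fill a fixed proportion of the torus, and both papers do this by proving that the peaks are well separated.

Cen--Gao--Zhang \cite{CGZ} treat dimension two, even dimensions and odd dimensions in turn. For $d\ge3$ they find the coset by counting subspaces modulo a prime or cyclic subgroups modulo a prime square, and they obtain the divergent datum from Baire's theorem. Gottlieb Fenves--Tan \cite{GT} replace the counting by algebraic number theory. They take a Galois extension of $\Q(i)$ of degree $\lfloor d/2\rfloor$ and a prime that splits completely in it, deduce the separation from norms of ideals, and conclude with Stein's maximal principle \cite{St}.

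In this paper, we write the coset down explicitly and prove covering instead of separation. Given a point $x$, we construct a time at which a peak reaches $x$, two base-$K$ digits at a time for a suitable integer $K$. The only arithmetic is that of the Gaussian integers, where $2+i$ and $2-i$ are coprime. No measure of a set of peaks has to be estimated, and neither Baire's theorem nor a maximal principle is needed.

Several ingredients are borrowed. The cosets described above come from \cite{CGZ,GT}. Lattices given by powers of a Gaussian prime appear in \cite{GT}, with the prime $2+i$ when $d=2$, and our treatment of the leftover real coordinate in odd dimensions agrees with theirs. We shrink the times by integer dilation as in \cite{CGZ}. The idea of moving a periodic profile along a nearly dense orbit goes back to the Euclidean examples of Bourgain \cite{B13} and Luc\`a--Rogers \cite{LR}, and the final summation is the classical gliding hump. Our contribution is the vector $\theta$ in \eqref{eq:choice} and its covering property.

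\subsection{Main result}
The following statement contains \cite[Theorem~1.1]{CGZ}, where the set $E$ is only required to have positive measure.

\begin{theorem}[Divergence below $d/(d+2)$]\label{thm:main}
Let $d\ge2$ and $s<d/(d+2)$.
\begin{enumerate}
\item[(a)] There is no constant $C$ such that all trigonometric polynomials $f$ satisfy
\[
 \Big\|\sup_{0<t<1}|e^{it\Delta}f|\Big\|_{L^{2,\infty}(\T^d)}\le C\|f\|_{H^s(\T^d)}.
\]
\item[(b)] There are a function $f\in H^s(\T^d)\cap L^2(\T^d)$, times $t_j\to0^+$ and a set $E\subseteq\T^d$ of full measure such that
\[
 \limsup_{j\to\infty}|e^{it_j\Delta}f(x)|=\infty\qquad(x\in E).
\]
Thus $e^{it\Delta}f(x)$ fails to converge to $f(x)$ at each point of $E$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) involves countably many times, so it holds for any choice of representatives of the $L^2$ functions $e^{it_j\Delta}f$. In particular, one may use the limits of the partial sums over the cubes $|n|_\infty\le L$, as in \cite{CGZ,EL}. Indeed, by the Rademacher--Menshov theorem \cite[Chapter~XIII]{Z}, an orthogonal series $\sum_L\phi_L$ converges almost everywhere if $\sum_L\log^2(L+2)\|\phi_L\|_2^2<\infty$. Our datum lies in a Sobolev space of positive order, so this applies when $\phi_L$ is the part of $e^{it_j\Delta}f$ with frequencies $|n|_\infty=L$.
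\end{remark}

\begin{remark}
We make no claim about the endpoint $s=d/(d+2)$ or about $d=1$.
\end{remark}

\subsection{Organization}
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from a lower bound at a single frequency scale, and Section~\ref{sec:construction} proves that bound. These two sections contain the whole proof. Section~\ref{sec:supp} adds a variant for even $d$ in which even the Gaussian integers are unnecessary.

\subsection{Notation}
\begin{itemize}
\item The torus has total measure one, so $\|f\|_2^2=\sum_n|\widehat f(n)|^2$. We put
\[
 \|f\|_{H^s}^2\coloneqq\sum_n(1+|n|^2)^s|\widehat f(n)|^2,\qquad
 \|g\|_{L^{2,\infty}}\coloneqq\sup_{\lambda>0}\lambda\,|\{|g|>\lambda\}|^{1/2}.
\]
\item For a vector $\xi$, we write $|\xi|$ for the Euclidean norm and $|\xi|_\infty$ for the largest modulus of a coordinate. The transpose of a matrix $G$ is $G^{\mathsf T}$.
\end{itemize}

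\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Both parts of the theorem follow from one proposition, which we prove in Section~\ref{sec:construction}.

\begin{proposition}[A lower bound at every point]\label{prop:lower}
Let $d\ge2$ and $c_d\coloneqq\frac12(12d)^{-d/2}$. For arbitrarily large $N$, there are a trigonometric polynomial $F_N$ with frequencies in $\{|n|\le N\}$ and a finite set $B_N\subseteq(0,2\pi]$ such that $\|F_N\|_2=1$ and
\[
 \max_{t\in B_N}|e^{it\Delta}F_N(x)|\ge c_dN^{\frac d{d+2}}\qquad\text{for every }x\in\T^d.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $H^s$ norm increases with $s$, so we may assume $0<s<d/(d+2)$. Given $0<\varepsilon<1$, fix a positive integer $L$ with $2\pi L^{-2}<\varepsilon$, and let
\[
 g(x)\coloneqq\frac{F_N(Lx)}{\varepsilon c_dN^{d/(d+2)}},\qquad T\coloneqq L^{-2}B_N.
\]
We have $e^{it\Delta}[F_N(L\,\cdot)](x)=(e^{iL^2t\Delta}F_N)(Lx)$ and $\|F_N(L\,\cdot)\|_{H^s}\le(2LN)^s$. Hence, once $N$ is large,
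\begin{equation}\label{eq:block}
 T\subseteq(0,\varepsilon),\qquad \|g\|_{H^s}\le\varepsilon,\qquad
 \max_{t\in T}|e^{it\Delta}g(x)|\ge\frac1\varepsilon\quad(x\in\T^d).
\end{equation}
Since $\varepsilon$ is arbitrary, this proves (a).

For (b), choose pairs $(g_m,T_m)$, $m\ge1$, one after another, each satisfying \eqref{eq:block} with its own $\varepsilon_m$. At stage $m$, the finite set $U_m\coloneqq\bigcup_{r<m}T_r$ and the number $A_m\coloneqq\sum_{r<m}\sum_n|\widehat g_r(n)|$ are already known. We take $\varepsilon_m$ so small that
\[
 (1+\#U_m)\,\varepsilon_m\le2^{-m}\qquad\text{and}\qquad 1/\varepsilon_m\ge m+A_m.
\]
Then $f\coloneqq\sum_mg_m$ converges in $H^s\subseteq L^2$. The function
\[
 R(x)\coloneqq\sum_m\sum_{t\in U_m}|e^{it\Delta}g_m(x)|
\]
is finite almost everywhere, because $\|R\|_2\le\sum_m\#U_m\,\varepsilon_m\le1$.

Let $t\in T_m$. In the series $\sum_re^{it\Delta}g_r(x)$, the moduli of the terms with $r<m$ add up to at most $A_m$. Those with $r>m$ add up to at most $R(x)$, since $t\in U_r$ for these $r$. So the series converges almost everywhere, and its sum agrees almost everywhere with its $L^2$ limit $e^{it\Delta}f$. After discarding countably many null sets, we are left with a set $E$ of full measure on which $R$ is finite and
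\[
 \max_{t\in T_m}|e^{it\Delta}f(x)|\ge\frac1{\varepsilon_m}-A_m-R(x)\ge m-R(x)\qquad\text{for all }m.
\]
Let $(t_j)$ list the elements of $T_1$, then those of $T_2$, and so on. Then $t_j\to0^+$, and (b) follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:construction}

Our frequencies have the form $G(k+\theta)$ with $k\in\Z^d$. The next lemma supplies the matrix $G$ and the vector $\theta$. We use it first and prove it afterwards.

\begin{lemma}[Covering by one orbit]\label{lem:cover}
Let $d\ge2$, let $K=25^\ell$ with $\ell$ a positive integer, and put $q\coloneqq K^d$. There are a $d\times d$ integer matrix $G$ and a vector $\theta\in\R^d$ with $|\theta|\le1$ such that
\begin{enumerate}
\item[(i)] $G\theta\in\Z^d$, and $|G\xi|^2=q|\xi|^2$ for all $\xi\in\R^d$;
\item[(ii)] for every $y\in\R^d$, there is $a\in\{1,\dots,q\}$ with
\[
 y-a\theta\in\Z^d+[-1/K,1/K]^d.
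\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $N\coloneqq K^{1+d/2}$ and $\Omega\coloneqq\Z^d\cap[0,K/(12d)]^d$, and put $M\coloneqq\#\Omega\ge(K/(12d))^d$. By (i), the vectors $n_k\coloneqq G(k+\theta)$, $k\in\Omega$, are distinct points of $\Z^d$, and $|n_k|\le\sqrt q\,(K/12+1)\le N$. Define
\[
 F_N(x)\coloneqq M^{-1/2}\sum_{k\in\Omega}e^{in_k\cdot x},\qquad
 B_N\coloneqq\{2\pi a/q\mid a=1,\dots,q\}.
\]
Then $\|F_N\|_2=1$.

Fix $x\in\R^d$ and apply (ii) to $y\coloneqq G^{\mathsf T}x/(4\pi)$. This gives an integer $a$ with $y-a\theta\in\Z^d+h$ and $|h|_\infty\le1/K$. At the time $t=2\pi a/q$, property (i) yields
\begin{align*}
 n_k\cdot x-t|n_k|^2
 &=4\pi(k+\theta)\cdot y-2\pi a|k+\theta|^2\\
 &=4\pi k\cdot(y-a\theta)-2\pi a|k|^2+\varphi\\
 &\equiv4\pi k\cdot h+\varphi\pmod{2\pi},
\end{align*}
where $\varphi\coloneqq4\pi\theta\cdot y-2\pi a|\theta|^2$ does not depend on $k$. For $k\in\Omega$ we have $|k\cdot h|\le1/12$, so $\cos(4\pi k\cdot h)\ge1/2$. Therefore
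\[
 |e^{it\Delta}F_N(x)|\ge M^{-1/2}\sum_{k\in\Omega}\cos(4\pi k\cdot h)
 \ge\tfrac12M^{1/2}\ge c_dK^{d/2}=c_dN^{\frac d{d+2}}.\qedhere
\]
\end{proof}

It remains to construct $G$ and $\theta$.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\omega\coloneqq(2+i)^{2\ell}$, so that $|\omega|=5^\ell$ and $\omega\bar\omega=K$. The Gaussian integers $2+i$ and $2-i$ are coprime, since their product is $5$ and their sum is $4$. Hence $\omega$ and $\bar\omega$ are coprime.

Group the coordinates of $\R^d$ into pairs labelled $j=d,d-2,d-4,\dots$, with $j\ge2$. Identify each pair with $\CC$, and its integer points with $\Lambda_j\coloneqq\Z[i]$. If $d$ is odd, one real coordinate is left over. It gets the label $j=1$ and the lattice $\Lambda_1\coloneqq\Z$. Define $G$ and $\theta$ on these blocks by
\begin{equation}\label{eq:choice}
 \begin{aligned}
 (G\xi)_j&\coloneqq\omega^d\xi_j,&\qquad\theta_j&\coloneqq\omega^{-j}\qquad(j\ge2),\\
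 (G\xi)_1&\coloneqq|\omega|^d\xi_1,&\qquad\theta_1&\coloneqq1/K.
 \end{aligned}
\end{equation}
Then $G$ has integer entries and multiplies lengths by $|\omega|^d=\sqrt q$, and $|\theta|\le1$. The blocks of $G\theta$ are $\omega^{d-j}\in\Z[i]$ and, for odd $d$, $|\omega|^{d-2}\in\Z$. This proves (i).

For (ii), call an integer $a$ \emph{good for} $j$ if $y_j-a\theta_j$ is within distance $1/K$ of $\Lambda_j$. Since $K^j\theta_j\in\Lambda_j$, this depends only on $a$ modulo $K^j$. We make $a$ good for the labels in increasing order. Start from $a=0$ if $d$ is even. If $d$ is odd, start from $a=\lfloor Ky_1\rfloor$, which is good for $1$.

Let $j\ge2$ be a label, and suppose that $a$ is good for all smaller labels. These are at most $j-2$, so $a+bK^{j-2}$ is still good for them for every $b\in\Z$. In the block $j$,
\[
 (a+bK^{j-2})\theta_j=a\theta_j+\frac{b\,\bar\omega^{j-2}}{\omega^2}.
\]
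If $\omega^2$ divides $b\,\bar\omega^{j-2}$ with $b\in\Z$, then $\omega^2\mid b$ by coprimality, $\bar\omega^2\mid b$ by conjugation, and so $K^2\mid b$. Thus the numbers $b\,\bar\omega^{j-2}$, $0\le b<K^2$, are distinct modulo $\omega^2$, and they exhaust the $|\omega^2|^2=K^2$ residue classes. It follows that, modulo $\Z[i]$, the last fraction runs through all of $\omega^{-2}\Z[i]$. This is a square lattice of side $1/K$, so it has a point within $1/K$ of $y_j-a\theta_j$. For the corresponding $b$, the integer $a+bK^{j-2}$ is good for $j$ as well, and we replace $a$ by it.

After the step $j=d$, the integer $a$ is good for every label. Reducing it modulo $K^d=q$ gives (ii).
\end{proof}

\begin{remark}
When $d=1$, the choice \eqref{eq:choice} gives $G\theta=5^{-\ell}\notin\Z$. This is the only step that requires $d\ge2$.
\end{remark}

\section{A supplementary example}\label{sec:supp}

In even dimensions, ordinary base-$K$ expansions can replace the Gaussian integers. This variant is not used above.

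\begin{lemma}[Covering in even dimensions]
Let $d=2m$. The conclusion of Lemma~\ref{lem:cover} holds for every integer $K\ge2$ with $q\coloneqq K^d+1$.
\end{lemma}

\begin{proof}
For $u,v\in\R^m$, let
\[
 G(u,v)\coloneqq(u+K^mv,\ v-K^mu),\qquad\theta\coloneqq q^{-1}(1,K,\dots,K^{d-1}).
\]
Then $|\theta|\le1$, $|G\xi|^2=q|\xi|^2$ and $G\theta=(1,K,\dots,K^{m-1},0,\dots,0)$. For (ii), we may assume $y\in[0,1)^d$. The numbers in $[0,1)$ whose first $d$ base-$K$ digits are $\lfloor Ky_1\rfloor,\dots,\lfloor Ky_d\rfloor$ form an interval of length $K^{-d}>1/q$. This interval contains a fraction $a/q$. For each $j$, the fractional part of $a\theta_j=K^{j-1}a/q$ has the same first digit as $y_j$, so the two differ by at most $1/K$. If $a=0$, we replace it by $q$.
\end{proof}

With this choice, the proof of Proposition~\ref{prop:lower} applies unchanged to every $N=K^{1+d/2}$ with $K\ge2$.

\end{document}
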